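\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\begin{document}

\title{Exact Spin-Orbit Dependence of Tan's Contact in Trapped Fermi Gases at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent Monte Carlo study of two and three trapped fermions with spin-orbit coupling (SOC) reported that Tan's contact is linear in a weak SOC strength $\lambda$ and is made non-monotonic by thermal effects. We treat the problem analytically. For any particle number and any temperature $T>0$, the change of the zero-range contact starts at order $\lambda^4$. Its coefficient is fixed by the response to a counter-rotation of the two spin components. For two fermions at unitarity we obtain this coefficient at all temperatures and show that it is positive. Linear growth occurs at strong SOC, at every temperature. For three fermions at unitarity we show that weak SOC lowers the contact, as $\lambda^2$ at $T=0$ and as $\lambda^4/T$ at low $T$, so that the contact has a minimum at finite $\lambda$. The decrease comes from the fine structure of the ground state, and thermal fluctuations weaken it.
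\end{abstract}

\maketitle

Resonantly interacting fermions offer no small parameter, and exact statements about them are rare. Many of those we have involve Tan's contact $C$. It counts opposite-spin pairs at short distance, and it fixes both the tail of the momentum distribution and the response of the free energy to the scattering length \cite{Tan}. Without spin-orbit coupling (SOC), two and three trapped fermions at unitarity are solvable \cite{Busch,WC}, and their thermal contact is known accurately \cite{YanBlume}.

Synthetic SOC mixes partial waves and couples the relative motion to the center of mass. Tan's relations have been extended to this setting \cite{Peng,Jie}, but the value of $C$ is known only in special cases. For the uniform gas, Yu found an increase as the fourth power of the SOC strength $\lambda$ at second virial order, and an increase in the dilute molecular limit. He suggested that SOC generically enhances the contact \cite{Yu}. Two-atom spectra in a trap were studied in Refs.~\cite{Yin,Schillaci}, where Ref.~\cite{Yin} found that Rashba SOC and interactions combine at second or fourth order. Most recently, Wu \emph{et al.} simulated two and three trapped fermions with isotropic SOC and a square well of range $0.1$ oscillator lengths, at $0.6\le k_BT/\hbar\omega\le1$ \cite{Wu}. They reported a narrow linear regime at small $\lambda$, followed by a non-monotonic dependence that they attributed to temperature.

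In this work we determine the weak- and strong-SOC behavior analytically. We show that: (i) for every particle number $N$ and every $T>0$, the change of $C$ starts at order $\lambda^4$, and for $N=2$ at unitarity it is an increase at all temperatures; (ii) at unitarity $C$ grows linearly at large $\lambda$ for every $N\ge2$ and every $T$, with slope $4\pi$ for $N=2$; (iii) for $N=3$ at unitarity and low $T$, weak SOC lowers $C$, which is therefore non-monotonic. Result (iii) establishes non-monotonicity for the zero-range contact, identifies its mechanism, and is a counterexample to generic enhancement. For $N>3$ we assume the usual stability of the zero-range gas, stated in Eq.~(\ref{form}).

\emph{Model of a trapped SOC Fermi gas}---We set $\hbar=m=\omega=k_B=1$, $\beta=1/T$ and $\alpha=1/a_s$. The Hamiltonian is
\begin{equation}
H=K+\lambda\mathcal S+\frac{N\lambda^2}{2}+\frac12\sum_j r_j^2+V,\qquad
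K=\frac12\sum_jp_j^2,\qquad \mathcal S=\sum_j\mathbf p_j\cdot\bm\sigma_j .
\label{H}
\end{equation}
Here $V$ is the zero-range singlet interaction. It is the short-range limit of the square well of Ref.~\cite{Wu}. It is equally the limit of a spin-independent potential, since triplet pairs cease to interact. With $F=-T\ln Z$, the contact is
\begin{equation}
C=-4\pi\,\partial_\alpha F .
\end{equation}
Reference~\cite{Wu} differentiates the thermal energy instead, which gives $C_E=C+\beta\partial_\beta C$. These two terms are the quantities called $C^a$ and $C^b$ there.

We first show that SOC is a regular perturbation. A state of finite energy has the form $\psi=\phi+\psi_\xi$. The part $\phi$ has finite kinetic energy. The part $\psi_\xi$ is $(K+\mu)^{-1}$, with any $\mu>0$, applied to singlet sources $\delta(\mathbf r_i-\mathbf r_k)\xi_{ik}$. The contact of the state is $\|\xi\|^2=\sum_{i<k}\|\xi_{ik}\|^2$, and
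\begin{equation}
\langle K+V+\mu\rangle=\langle\phi|K+\mu|\phi\rangle+\langle\xi|\Gamma_\mu-\alpha/4\pi|\xi\rangle,
\qquad \Gamma_\mu\ge c\sqrt\mu .
\label{form}
\end{equation}
The operator $\Gamma_\mu$ does not depend on $\alpha$, and $c$ denotes positive constants that depend only on $N$. The inequality expresses the absence of collapse. Reference~\cite{MS} proves it when one spin component contains a single atom, which covers $N\le3$. For larger $N$ see Ref.~\cite{NM}.

The SOC term obeys
\begin{equation}
|\mathcal S|\le\sqrt{2NK},\qquad
\|\psi_\xi\|^2\le c\mu^{-1/2}\|\xi\|^2,\qquad
|\langle\psi_\xi|\mathcal S|\psi_\xi\rangle|\le c\|\xi\|^2 .
\label{bounds}
\end{equation}
The first bound is the Cauchy--Schwarz inequality. The second follows from $\int d^3q\,(q^2+\mu)^{-2}=\pi^2/\sqrt\mu$. For the third, take first two sources on the same pair. The spins of that pair have zero mean in the singlet, and each spectator contributes at most $\int d^3q\,|p|(q^2+p^2/2)^{-2}$, a constant. For sources on different pairs, fix the momenta on which both depend. The remaining kernel is at most $c(q^2+q'^2)^{-3/2}$, which is bounded on $L^2(\mathbb R^3)$ by Schur's test with weight $q^{-3/2}$.

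Equations (\ref{form}) and (\ref{bounds}) bound both $|\langle\mathcal S\rangle|$ and $\|\xi\|^2$ by $c\mu^{-1/2}\langle K+V+\mu\rangle$ for large $\mu$. Perturbation theory in $\lambda$ and $\alpha$ therefore converges \cite{Kato}, and $F$ is analytic in both for $T>0$. Since the energy is affine in $\alpha$, $F$ is concave in $\alpha$.

\emph{Weak SOC at finite temperature}---Spatial inversion maps $\lambda$ to $-\lambda$, so $F$, $C$ and $C_E$ are even analytic functions of $\lambda$. This also holds for the square well of Ref.~\cite{Wu} at fixed depth. There is thus no linear regime at any $T>0$.

To go further we regard SOC as an SU(2) gauge field, following Refs.~\cite{AF,Tokatly}. The one-body terms are $\frac12(\mathbf p+\lambda\bm\sigma)^2-\lambda^2+\frac12r^2$. The unitary $U=\exp(-i\lambda\sum_j\mathbf r_j\cdot\bm\sigma_j)$ commutes with any spin-independent potential. It turns $\mathbf p+\lambda\bm\sigma$ into $\mathbf p+\mathbf A$, where $\mathbf A=\lambda^2\,\mathbf r\times\bm\sigma+O(\lambda^3)$ is linear in $\bm\sigma$ at every order. Hence
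\begin{equation}
U^\dagger HU=H_0-N\lambda^2-\lambda^2W+\lambda^4\sum_jr_j^2+\lambda^3W_3+\lambda^4W_4+O(\lambda^5),
\qquad W=\sum_j\bm\sigma_j\cdot\mathbf L_j ,
\label{gauge}
\end{equation}
where $H_0=H|_{\lambda=0}$, and $W_3$ and $W_4$ are linear in the spins.

The Gibbs state of $H_0$ is invariant under spin and orbital rotations separately. The averages of $W$, $W_3$ and $W_4$ therefore vanish. Also $\langle W(t)W\rangle=3\langle B(t)B\rangle$ in imaginary time, with $B=\sum_j\sigma_j^zL_j^z=L^z_\uparrow-L^z_\downarrow$. Second-order perturbation theory in $W$ gives
\begin{equation}
F=F_0-N\lambda^2+F_4\lambda^4+O(\lambda^6),\qquad F_4=\tfrac32(I_{\rm cl}-I_s),
\label{F4}
\end{equation}
where
\[
I_{\rm cl}=\Big\langle\sum_j(x_j^2+y_j^2)\Big\rangle,\qquad I_s=\int_0^\beta dt\,\langle B(t)B\rangle .
\]
The first is the classical moment of inertia. The second is the moment of inertia for counter-rotation, that is, the response to $H_0\to H_0-\Omega B$. For every $N$, $\alpha$ and $T>0$ we conclude that
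\begin{equation}
C=C_0+C_4\lambda^4+O(\lambda^6),\qquad C_4=6\pi\,\partial_\alpha(I_s-I_{\rm cl}).
\label{quartic}
\end{equation}

\emph{Two fermions at all temperatures}---We now evaluate $C_4$ for $N=2$ at unitarity. By Eq.~(\ref{F4}), the $\lambda^4$ term of $\ln Z$ combines two effects: a frequency shift $\omega\to1+\lambda^4$, and a counter-rotation with $\Omega^2\to3\lambda^4$.

Consider the free propagator of an $\uparrow\downarrow$ pair that coincides at both ends. It is a product of two oppositely rotated oscillator kernels,
\[
\Pi(t)\,\langle\mathbf X|e^{-tH_{\rm cm}}|\mathbf X'\rangle
\exp\!\Big[\frac{\cosh\Omega t-1}{\sinh t}\,\mathbf X_\perp\cdot\mathbf X'_\perp\Big],
\qquad \Pi(t)=(4\pi\sinh t)^{-3/2},
\]
where $\mathbf X=(\mathbf r_1+\mathbf r_2)/\sqrt2$ and $H_{\rm cm}$ is its oscillator Hamiltonian. We write $\mathcal L$ for the Laplace transform and $*$ for convolution. The regularized transform of $-4\pi\Pi$ is \cite{Busch}
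\[
\gamma(z)=\sqrt2\,\frac{\Gamma(3/4+z/2)}{\Gamma(1/4+z/2)} .
\]
At $\Omega=0$ the ladder sum gives the interaction part of the partition function,
\[
Z_{\rm int}=-\beta Z_{\rm cm}\,\mathcal L^{-1}[\ln(\gamma-\alpha)](\beta),\qquad Z_{\rm cm}=[2\sinh(\beta/2)]^{-3}.
\]
With $\tau=t/2$, the beta and digamma integrals give
\begin{align*}
1/\gamma&=\mathcal L[j], & j&=(\pi\sinh t)^{-1/2},\\
\gamma'/\gamma&=\mathcal L[f], & f&=(2\cosh\tau)^{-1},\\
\gamma''/\gamma&=\mathcal L[n], & n&=f*f-tf=2f\,(\coth\tau\ln\cosh\tau-\tau).
\end{align*}
In particular $f*j=tj$. At unitarity $Z_{\rm int}=Z_{\rm cm}f(\beta)$ and $\partial_\alpha Z=\beta Z_{\rm cm}j(\beta)$.

After averaging over directions, the counter-rotation multiplies the pair propagator by $1+\lambda^4t^2\,\mathbf X\cdot\mathbf X'/\sinh t$. To first order it enters through
\[
{\rm Tr}\big[e^{-(\beta-t)H_{\rm cm}}\mathbf X\cdot e^{-tH_{\rm cm}}\mathbf X\big]
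=\tfrac32Z_{\rm cm}(\nu\cosh t-\sinh t),\qquad \nu=\coth(\beta/2).
\]
Using $\Pi'=-\frac32\Pi\coth t$, we find that it acts as $\gamma\to\gamma-\lambda^4Y$, with $\nu$ held fixed in
\begin{equation}
Y(z)=\nu(z\gamma''+2\gamma')+\tfrac32\gamma'' .
\label{Y}
\end{equation}
A variation of $\gamma$ enters $Z_{\rm int}$ with the factor $1/(\gamma-\alpha)$. Its $\alpha$-derivative at unitarity is therefore a convolution with $j$. Adding the frequency shift, we obtain
\[
\delta\ln Z_{\rm int}=-\beta\lambda^4G(\beta),\qquad \delta\ln\partial_\alpha Z=-\beta\lambda^4\bar G,\qquad
\bar G=\int_0^\beta\!dt\,\frac{f(t)j(\beta-t)}{\beta j(\beta)}\,G(t).
\]
Here $G=\frac32\nu+\frac12\tanh\tau-[\nu(n'+2f)+\frac32n]/f$. Explicitly,
\begin{equation}
G=\tfrac12\tanh\tau+3(\tau-\coth\tau\ln\cosh\tau)+\nu(h-\tfrac12),\qquad
h=\coth^2\!\tau\,\ln\cosh\tau-\tau\tanh\tau .
\label{G}
\end{equation}

The noninteracting part of $Z$ is $\frac12[Z_1(\beta)^2-Z_1(2\beta)]$, where $Z_1$ refers to one atom. For one atom, Eq.~(\ref{F4}) gives $F_4^{(1)}(\beta)=\frac32\{\coth(\beta/2)-\beta/[2\sinh^2(\beta/2)]\}$. Put $F_d=2F^{(1)}_4(\beta)$, $F_x=2F^{(1)}_4(2\beta)$ and $y=\tanh^2(\beta/2)$. The direct, exchange and interaction terms of $Z$ are in the ratio $2:-y^{3/2}:v$, with $v=4y^{3/2}/(1-y)$. The result for all temperatures is
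\begin{equation}
\frac{C_4}{C_0}=\beta\left[\frac{2F_d-y^{3/2}F_x+vG(\beta)}{2-y^{3/2}+v}-\bar G\right].
\label{two}
\end{equation}

We prove that this is positive in two steps. First, $G$ increases on $0<t\le\beta$. Its derivative is
\[
\frac{dG}{d\tau}=\frac{1}{2\cosh^2\tau}+\frac{3\ln\cosh\tau}{\sinh^2\tau}+\nu\frac{dh}{d\tau},
\]
which is positive wherever $dh/d\tau\ge0$. Elsewhere we use $\nu\le\coth\tau$ and expand in $q=\tanh^2\tau$:
\begin{align*}
\sinh^2\!\tau\,\frac{dG}{d\tau}&\ge\frac q2+1-\frac{2\ln\cosh\tau}{\sinh^2\tau}+\ln\cosh\tau-\tau\tanh\tau\\
&=\frac q2+\sum_{k\ge1}\Big[\frac1{k(k+1)}-\frac1{2k(2k-1)}\Big]q^k>0 .
\end{align*}
The weight in $\bar G$ is positive and normalized, so $\bar G<G(\beta)$.

Second, the fraction in Eq.~(\ref{two}) exceeds $G(\beta)$. This is equivalent to
\[
F_d-G(\beta)>(F_x-F_d)\,\frac{y^{3/2}}{2-y^{3/2}} .
\]
Let $A=\beta/(2\sqrt y)=\sum_{k\ge0}y^k/(2k+1)$, which obeys $(1-y)A\le1-2y/3$. Then
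\begin{align*}
\sqrt y\,[F_d-G(\beta)]&=-\frac y2+\sum_{k\ge1}\Big[\frac6{4k^2-1}-\frac1{k(2k-1)}+\frac1{2k(k+1)}\Big]y^k\ge\frac34y+\frac{19}{60}y^2,\\
\sqrt y\,(F_x-F_d)&=\tfrac32(1-y)[(1+y)A-1]\le2y-y^2 .
\end{align*}
Since $y^{3/2}/(2-y^{3/2})\le y$, it suffices that $y^2-\frac{101}{60}y+\frac34>0$. This quadratic has a negative discriminant. Hence $C_4>0$ for two fermions at every temperature.

At high temperature, $G\simeq2\tau-3\tau^2/(2\beta)$ and $\bar G\simeq7\beta/15$, while the fraction in Eq.~(\ref{two}) is asymptotic to $\beta$. At $T=0$ only the lowest root of $\gamma-\lambda^4Y=\alpha$ matters, with $\nu=1$. This gives $C_4/C_0=\frac12+(Y/\gamma')'$ at $z=-\frac12$, where the $\frac12$ comes from $C_0\propto\sqrt\omega$. The two limits are
\begin{equation}
\frac{C_4}{C_0}\simeq\frac{8}{15T^2}\quad(T\gg1),\qquad
\frac{C_4}{C_0}=\frac{\pi^2}4+\frac12-2\ln2-\ln^22\approx1.10\quad(T=0).
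\end{equation}
The first agrees with Eqs.~(28)--(30) of Ref.~\cite{Yu} at unitarity, which provides an independent check.

\emph{Linear growth at strong SOC}---Let $H_{\rm f}(\alpha,\lambda)$ be Eq.~(\ref{H}) without the trap, and let $e(\bar\alpha)$ be the bottom of the spectrum of $H_{\rm f}(\bar\alpha,1)$. We claim that at fixed $N$ and $T$,
\begin{equation}
\lim_{\lambda\to\infty}F(\alpha=\bar\alpha\lambda)/\lambda^2=e(\bar\alpha).
\label{limit}
\end{equation}
The upper bound follows from a localized trial state shrunk by the factor $\lambda$. For the lower bound, take $0<\vartheta<1$. The energy is affine in its couplings, so
\[
H=\vartheta H_{\rm f}(\alpha/\vartheta,\lambda/\vartheta)+(1-\vartheta)\tilde H-\tfrac12N\lambda^2(1/\vartheta-1),
\]
where $\tilde H$ is the unitary gas without SOC in a trap of frequency $(1-\vartheta)^{-1/2}$. The first term is at least $\lambda^2e(\bar\alpha)/\vartheta$. The second has a finite free energy that does not depend on $\lambda$. Taking $\lambda\to\infty$ and then $\vartheta\to1$ proves Eq.~(\ref{limit}). By concavity, every limit point of $C/\lambda$ at unitarity lies between $-4\pi e'(0^-)$ and $-4\pi e'(0^+)$.

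For $N=2$, the bound state at zero total momentum has energy $-\kappa^2$, with $\bar\alpha=\kappa-1/\kappa$ \cite{VS,Yu}. No other total momentum $\mathbf P$ binds more strongly. Indeed, with $h_{\mathbf k}=k^2/2+\mathbf k\cdot\bm\sigma+1/2$, the pair propagator is proportional to $\int d^3k\,{\rm tr}[e^{-th_{\mathbf k+\mathbf P/2}}e^{-th_{\mathbf k-\mathbf P/2}}]$. By the Cauchy--Schwarz inequality it is largest at $\mathbf P=0$. Thus $e(0)=-1$ and $e'(0)=-1$.

For general $N$, one bound pair together with distant atoms at the band minimum gives $e(0)\le-1$. For a lower bound we take $\mu=N/2+\delta$ in Eq.~(\ref{form}). Then $K+\mathcal S+\mu\ge(\sqrt K-\sqrt{N/2})^2+\delta$, which exceeds a positive multiple of $K$. This absorbs the cross term between $\phi$ and $\psi_\xi$, and Eq.~(\ref{bounds}) gives
\[
\langle H_{\rm f}(\bar\alpha,1)+\delta\rangle\ge\langle\xi|\Gamma_\mu-\bar\alpha/4\pi-c_\delta|\xi\rangle ,
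\]
where $c_\delta$ stays bounded as $\delta\to\infty$. Choosing $\delta$ large shows that $e$ is finite everywhere. Choosing $\delta=\frac12$ shows that $e\ge-\frac12$ for sufficiently negative $\bar\alpha$. By concavity, both slopes of $e$ at zero are finite and strictly negative. At unitarity and any fixed $T\ge0$ we therefore have
\begin{equation}
0<c_N^-\le\liminf_{\lambda\to\infty}\frac C\lambda\le\limsup_{\lambda\to\infty}\frac C\lambda\le c_N^+<\infty,
\qquad c_2^\pm=4\pi,
\label{linear}
\end{equation}
with constants that do not depend on $T$.

\emph{Non-monotonic contact of three fermions}---At unitarity the ground level of $H_0$ for $N=3$ has $L=1$ and $S=\frac12$ \cite{WC}. By the Wigner--Eckart theorem, $W$ acts on these six states as $2g\,\mathbf S\cdot\mathbf L$, where $g=\langle B\rangle$ in the state with $L_z=1$ and $S_z=\frac12$. Apart from a common constant, Eq.~(\ref{gauge}) shifts the $J=\frac32$ quartet by $-g\lambda^2$ and the $J=\frac12$ doublet by $2g\lambda^2$. Their contacts change by $4\pi g'\lambda^2$ and $-8\pi g'\lambda^2$, where $g'=\partial_\alpha g$. We now compute $g$ and show that $g'<0$.

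Let atoms 1 and 3 have spin up and atom 2 spin down. Define $\mathbf x=(\mathbf r_1-\mathbf r_2)/\sqrt2$ and $\mathbf y=\sqrt{2/3}\,[\mathbf r_3-(\mathbf r_1+\mathbf r_2)/2]$, with $|\mathbf x|=R\sin\theta$ and $|\mathbf y|=R\cos\theta$. The hyperangular solution with $L=L_z=1$ and eigenvalue $w=s^2$ is \cite{WC}
\[
\Phi_w=\frac{1-P_{13}}{\sqrt2}\,\chi_w,\qquad
\chi_w=\frac{s\cos[s(\frac\pi2-\theta)]-\tan\theta\,\sin[s(\frac\pi2-\theta)]}{s\cos(\pi s/2)\,\sin2\theta}\,Y_{11}(\hat{\mathbf y}),
\]
where $P_{13}$ exchanges atoms 1 and 3. As $\theta\to0$ we have $\chi_w\propto1/\theta+D(w)$ and $\Phi_w\propto1/\theta+M(w)$, with
\begin{equation}
D=\frac{s^2-1}{s}\tan\frac{\pi s}2,\qquad
M=D+\frac4{\sqrt3}\,\frac{s\cos(\pi s/6)-\sqrt3\sin(\pi s/6)}{s\cos(\pi s/2)} .
\end{equation}
The contact condition is $M=-\sqrt2\,\alpha R$. The channels at unitarity are the zeros $w_0<w_1<\cdots$ of $M$, and $s_0=\sqrt{w_0}=1.7727$.

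Write $D[w,w']=[D(w)-D(w')]/(w-w')$, and likewise for $M$. With the measure $\sin^2\!2\theta\,d\theta\,d\hat{\mathbf x}\,d\hat{\mathbf y}/4\pi$, Green's theorem gives $\langle\chi_w|\chi_{w'}\rangle=D[w,w']$ and $\langle\Phi_w|\Phi_{w'}\rangle=M[w,w']$. In terms of normalized free harmonics $\mathcal Y_k$ with eigenvalues $k^2$, $k=3,5,7,\dots$, we have $\chi_w=\sum_k\sqrt{d_k}\,\mathcal Y_k/(k^2-w)$. Therefore
\begin{equation}
D[w,w']=\sum_k\frac{d_k}{(k^2-w)(k^2-w')},\qquad
M[w,w']=\sum_k\frac{d_k(1+\epsilon_k)}{(k^2-w)(k^2-w')},
\label{poles}
\end{equation}
where $\epsilon_k=-\langle\mathcal Y_k|P_{13}|\mathcal Y_k\rangle$. The residues of $D$ and $M$ give
\[
d_k=\frac4\pi(k^2-1),\qquad
\epsilon_k=\frac{4(-1)^{(k-1)/2}}{\sqrt3\,(k^2-1)}\Big[k\cos\frac{\pi k}6-\sqrt3\sin\frac{\pi k}6\Big].
\]
For $k=3,5,7,9$ the values of $\epsilon_k$ are $\frac12,-\frac12,\frac14,\frac1{20}$. For $k\ge11$ we have $|\epsilon_k|\le4\sqrt{k^2+3}/[\sqrt3(k^2-1)]<\frac14$.

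Next we need the matrix elements of $B=L_z-2L_2^z$. With the center of mass in its ground state, $B$ reduces to $L_z-\frac43\ell$. Here $\ell$ generates rotations about the $z$ axis of $\bm\eta=\sqrt{2/3}\,[\mathbf r_2-(\mathbf r_1+\mathbf r_3)/2]$ at fixed $\mathbf r_1-\mathbf r_3$. It commutes with $P_{13}$ and with the free hyperangular Laplacian.

Among the harmonics with eigenvalue $k^2$ and $L=L_z=1$, only the $\mathcal Y_k$ component is nonzero at $\mathbf x=0$. Overlaps with $\mathcal Y_k$ can thus be read off at that point. There $\mathbf y=-2\bm\eta$, and the exchanged coordinates are $\mathbf x'=-\sqrt3\,\bm\eta$ and $\mathbf y'=\bm\eta$. A small rotation of $\bm\eta$ leaves all squared lengths unchanged to first order, and it shifts both $\mathbf y$ and $\mathbf y'$ by $-\delta\bm\eta/2$. It therefore turns $\mathbf y$ by $\frac14$ and $\mathbf y'$ by $-\frac12$ of the rotation angle. This gives $\langle\mathcal Y_k|\ell(1-P_{13})|\mathcal Y_k\rangle=\frac14-\frac12\epsilon_k$, and Eq.~(\ref{poles}) yields
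\begin{equation}
\langle\Phi_w|B|\Phi_{w'}\rangle=\tfrac53M[w,w']-D[w,w'] .
\label{Bmat}
\end{equation}
At $s_0$ one has $dD/ds=1.671$ and $dM/ds=2.108$. Hence
\begin{equation}
g=\tfrac53-b_0\approx0.874,\qquad b_0=D'(w_0)/M'(w_0)\approx0.793 .
\end{equation}
The sign of $g'$ will depend only on the inequality $b_0<\frac45$.

The radial Hamiltonian in channel $w$ is $H_w=\frac12[-\partial_R^2+(w-\frac14)/R^2+R^2]$. The ground state has $E=s_0+1$ and $u=[2/\Gamma(s_0+1)]^{1/2}R^{s_0+1/2}e^{-R^2/2}$. By Eq.~(\ref{form}), a small $\alpha$ perturbs the energy by the square of the total contact amplitude. Between normalized channels $i$ and $k$ its matrix element is
\[
-\frac{\alpha}{\sqrt2\,R\sqrt{M'(w_i)M'(w_k)}},
\]
where the prefactor is fixed by $M=-\sqrt2\,\alpha R$. The operator $B$ does not act on $R$, so radial excitations within the lowest channel do not change $\langle B\rangle$. First-order perturbation theory and Eq.~(\ref{Bmat}) give
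\begin{equation}
g'=-\frac{\sqrt2}{M'(w_0)}\sum_{i\ge1}b_i\,\mathcal R(w_i),\qquad
b_i=\frac{D[w_i,w_0]}{M'(w_i)},\qquad
\mathcal R(w)=\langle u|R^{-1}(H_w-E)^{-1}|u\rangle .
\label{gsum}
\end{equation}
The $b_i$ decay as $i^{-2}$ but take both signs, so we resum the series.

In the variable $\ln R$, the equation $(H_z-E)\psi=0$ is a Morse problem with eigenvalue $-z$ \cite{Morse}. Its eigenfunctions are complete in $L^2(dR/R^2)$, and $(H_w-E)^{-1}=2\sum_z|\psi_z\rangle\langle\psi_z|/(w-z)$. Because $s_0<2$, the only bound state is $\sqrt{s_0}\,u$, at $z=w_0$. The continuum states, at $z=-\kappa^2$, are Whittaker functions $\psi_z=R^{-1/2}\mathsf W_{E/2,i\kappa/2}(R^2)$, with spectral weight $\kappa\sinh(\pi\kappa)\,|\Gamma(\frac{i\kappa-s_0}2)|^2d\kappa/2\pi^2$. The two overlaps that we need, $p=0$ and $p=-1$, are both positive \cite{DLMF}:
\[
\int_0^\infty dR\,R^{s_0+1/2+p}e^{-R^2/2}\psi_z=\frac{\big|\Gamma\big(1+\frac{s_0+p+i\kappa}2\big)\big|^2}{2\Gamma(1+p/2)} .
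\]
It follows that
\begin{gather*}
\mathcal R(w)=\frac{\rho_0}{w-w_0}+\int_0^\infty\frac{\rho(\kappa)\,d\kappa}{w+\kappa^2},\\
\rho_0=\frac{2s_0\Gamma(s_0+\frac12)}{\Gamma(s_0+1)},\qquad
\rho(\kappa)=\frac{\kappa\sinh(\pi\kappa)\,|\Gamma(\frac{1+s_0+i\kappa}2)|^2}{\sqrt\pi\,\Gamma(s_0+1)(\cosh\pi\kappa-\cos\pi s_0)} .
\end{gather*}
Both weights are positive. Equation~(\ref{gsum}) becomes
\begin{equation}
g'=-\frac{\sqrt2}{M'(w_0)}\Big[\rho_0\Sigma(w_0)+\int_0^\infty d\kappa\,\rho(\kappa)\,\Sigma(-\kappa^2)\Big],\qquad
\Sigma(z)=\sum_{i\ge1}\frac{b_i}{w_i-z}.
\label{gprime}
\end{equation}

The meromorphic function $D[z,w_0]/M(z)$ has residues $b_i$ at the $w_i$, and it is $O(1/z)$ on the circles $|z|=k^2$ with $k$ odd. It therefore equals $\sum_{i\ge0}b_i/(z-w_i)$. This gives
\[
\Sigma(z)=\frac{D[z,w_0]-b_0M[z,w_0]}{(w_0-z)\,M[z,w_0]} .
\]
We insert Eq.~(\ref{poles}) in the numerator and subtract $(9-w_0)/(9-z)$ times its value at $z=w_0$, which is zero. The $k=3$ term cancels, leaving
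\begin{equation}
\Sigma(z)=\frac1{(9-z)M[z,w_0]}\sum_{k\ge5}\frac{d_k(k^2-9)\,[1-b_0(1+\epsilon_k)]}{(k^2-z)(k^2-w_0)^2}.
\end{equation}
Since $b_0<\frac45$ and $\epsilon_k\le\frac14$ for $k\ge5$, every term is positive for $z\le w_0$. Also $M[z,w_0]>0$ there, by Eq.~(\ref{poles}). This proves $g'<0$. With $M'(w_0)\approx0.595$, $\rho_0\approx2.48$ and $\Sigma(w_0)\approx0.013$, the first term of Eq.~(\ref{gprime}) alone gives $g'<-0.07$. Including the integral gives $g'\approx-0.09$.

We can now average over the quartet and the doublet, which are separated from all other levels by a gap. For $\lambda,T\to0$ at fixed $\zeta=g\lambda^2/T$,
\begin{equation}
C(\lambda,T)-C(0,T)\simeq-4\pi|g'|\,\lambda^2\,\frac{2(e^{3\zeta}-1)}{2e^{3\zeta}+1}.
\label{cross}
\end{equation}
At $T=0$ the contact falls as $-4\pi|g'|\lambda^2\approx-1.1\lambda^2$. At $T>0$ the six states contribute a Curie term $\frac23\beta g^2$ to $I_s$. The remainder of $I_s-I_{\rm cl}$, and its $\alpha$-derivative, stay bounded as $T\to0$. Equation~(\ref{quartic}) then gives
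\begin{equation}
C_4=-\frac{8\pi g|g'|}{T}+O(1).
\label{curie}
\end{equation}

There is thus a $T_1>0$ such that, for all $0\le T<T_1$, weak SOC lowers the three-fermion contact. By Eq.~(\ref{linear}), the same contact grows without bound at large $\lambda$. It is therefore non-monotonic, and for $0<T<T_1$ it attains its absolute minimum at a finite, nonzero $\lambda$. The quantity $C_E$ of Ref.~\cite{Wu} is also non-monotonic at low enough $T$. Its quartic coefficient is $-16\pi g|g'|/T+O(1)$, and $C_E\to C$ as $T\to0$ at any fixed $\lambda$.

The mechanism is a competition between fine structure and pairing. Weak SOC gains the energy $g\lambda^2$ by aligning the unpaired spin with the orbital motion. Stronger attraction transfers orbital angular momentum to the minority atom, which reduces $g$. The fine structure thus opposes pairing and lowers the contact. Strong SOC binds pairs of size $1/\lambda$ and raises it. Temperature disorders the alignment, so that the dip in Eq.~(\ref{cross}) becomes shallower as $T$ rises.

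\emph{Discussion \& Conclusion}---We have obtained the weak- and strong-SOC laws of Tan's contact in a harmonic trap at finite temperature. The weak-SOC law is quartic for all $N$ and $T>0$, which extends the virial result of Ref.~\cite{Yu} to the degenerate, strongly interacting regime. Linear growth belongs to strong SOC, where it survives at every temperature. Two unitary fermions always respond to weak SOC with a larger contact. Three respond with a smaller one at low temperature, and Eq.~(\ref{cross}) gives the full thermal crossover from $\lambda^2$ to $\lambda^4/T$.

These results revise the picture of Ref.~\cite{Wu} in three ways. A linear regime at small $\lambda$ is excluded by parity. The monotonic decrease of $C^a$ reported there is not a property of the zero-range gas, by Eqs.~(\ref{two}) and (\ref{linear}). A true minimum does exist for three fermions, but it is already present at $T=0$.

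We have not determined $T_1$, so we make no claim about a three-fermion minimum at the temperatures of Ref.~\cite{Wu}. Nor have we shown that the two-fermion contact is monotonic at intermediate $\lambda$. Equations (\ref{two}), (\ref{linear}) and (\ref{cross}) contain no free parameters for $N=2$ and $3$ apart from the bounds $c_3^\pm$, and they can serve as benchmarks for simulations and few-atom experiments on both questions.

\end{document}
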